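\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=0.76]{geometry}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{exam}{Example}
\newtheorem{rmk}{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}

\title{Admissible Equilibria of the English Auction:\\ Existence and Nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the English auction with asymmetric bidders, affiliated signals and interdependent values, without crossing conditions on values. With a continuous clock and four or more bidders, there may be no equilibrium, pure or mixed, exact or approximate, in which bidders avoid exit prices that are dominated given what they have learned. This happens with independent uniform signals, under every tie-breaking rule that always sells the object. By contrast, every finite clock has a perfect, and hence admissible, monotone equilibrium if signals are independent, or if the seller keeps the object when all remaining bidders leave together. Increasing differences fail under affiliation, so the proof uses trembles that preserve total positivity instead.
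\end{abstract}

\section{Introduction}

The English auction is the most familiar way to sell an object, and the affiliated-values model of Milgrom and Weber (1982) is the standard setting in which to study it. For symmetric bidders, they constructed an equilibrium in which bidders with higher signals stay longer. For first-price auctions, symmetry has since been dispensed with. Building on Athey (2001), Reny and Zamir (2004) proved that a monotone equilibrium exists with any number of asymmetric bidders. For the English auction, the constructions of Maskin (1992), Krishna (2003), Dubra, Echenique and Manelli (2009) and Birulin and Izmalkov (2011) replace symmetry by crossing conditions. These limit the effect of a bidder's signal on her rivals' values relative to its effect on her own.

Without such conditions, the difficulty is to find a \emph{sensible} equilibrium. If values are nonnegative, it is always a monotone equilibrium for one bidder to stay until the price exceeds every value while the others leave at price zero. To exclude equilibria that rest on dominated actions, He, Sun and Xu (2025) introduced perfect monotone equilibrium. They showed that the single crossing and quasi-supermodularity conditions of Athey (2001), McAdams (2003) and Reny (2011) do not guarantee its existence, whereas increasing differences and supermodularity of interim payoffs do.

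Affiliation, however, destroys increasing differences. Consider two bidders whose signals have the affiliated density $1+\frac12(2t_1-1)(2t_2-1)$ on $[0,1]^2$. Bidder 1 has the private value $3+t_1$. Suppose that bidder 2 leaves at price $0$ if $t_2<\frac12$, and at price $10$ otherwise. Bidder 1's gain from staying past price $0$ is proportional to $(3+t_1)(5-2t_1)$, which is \emph{decreasing} in $t_1$. A higher signal raises her value, but it also makes a cheap win less likely.\footnote{For the same reason, the passage from ex post to interim increasing differences in the proof of Theorem 3 of He, Sun and Xu (2025), on sealed-bid auctions, needs a further argument when types are dependent. We do not use that theorem.}

This leaves a basic question: does the English auction have an admissible equilibrium in the general asymmetric model? We show that the answer depends on the clock, and on what happens when all remaining bidders leave together.

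For the textbook auction, in which the price rises continuously and the object is always sold, the answer is negative. Call a bidder \emph{cautious} if she neither leaves below the lowest value, nor stays above the highest value, that the object could have for her given what earlier departures have revealed. Theorem~\ref{thm-non} gives an environment with four bidders, independent uniform signals and continuous increasing values that has no cautious equilibrium. The conclusion covers mixed and non-monotone strategies, approximate equilibria, and every tie-breaking rule that always sells. In the example, three bidders wait at one price to see whether any of them leaves. If none does, each wants to get out immediately. Each can do so almost surely ahead of the others, yet one of them must buy.

For finite clocks, the answer is positive. Theorem~\ref{thm-finite} shows that a perfect monotone equilibrium exists for any number of bidders, any price schedule and any risk attitudes. It requires only that signals be independent, or that the seller withhold the object when all remaining bidders leave together. The proof rests on the observation that staying in for one more round exposes a bidder to a single risk, namely that all her rivals leave now. This is the lowest event that she can face, so a higher signal makes it less likely relative to every event in which she keeps an option. Constant trembles destroy this ordering, but trembles that are logistic in the signal preserve it exactly. Theorem~\ref{thm-withhold} carries the result to the continuous clock with withholding. The results are summarized below.

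\begin{center}\small
\begin{tabular}{l|p{5.2cm}|p{5.2cm}}
 & Seller withholds at a tie & Seller sells at a tie\\ \hline
Finite clock & Perfect monotone equilibrium (affiliated signals) & Perfect monotone equilibrium (independent signals)\\ \hline
Continuous clock & Monotone equilibrium, cautious up to any $\delta>0$ (affiliated signals) & Possibly no cautious equilibrium, even approximately (independent signals)
\end{tabular}
\end{center}

Our paper is related to the literature on monotone equilibria in dynamic games. The closest precedent for Theorem~\ref{thm-finite} is Mensch (2020). He extends the theorems of Athey and Reny to perfect Bayesian equilibria and applies them to stopping games, auctions among them. We claim no novelty for the use of single crossing in stopping problems, or for aggregating it by comparing ratios, which is the method of Quah and Strulovici (2012). What Theorem~\ref{thm-finite} adds is perfection and admissibility. For these, monotonicity must survive trembles by every type at every history. Lizzeri and Persico (2000) study two-bidder auctions, and Echenique and Ho (2026) construct an efficient equilibrium under a crossing condition when signals affect rivals negatively.

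There is also a literature on nonexistence. Jackson (2009) shows that second-price and English auctions may have no undominated equilibrium when private information is two-dimensional. Reny and Zamir (2004) give an example in which their monotonicity result fails for the second-price auction. In sealed-bid auctions, existence can often be restored by letting tie-breaking depend on private information (Jackson, Simon, Swinkels and Zame, 2002). Our example has one-dimensional signals, and no such rule helps. Rushes to exit are studied by Bulow and Klemperer (1994) and Hernando-Veciana and Michelucci (2018). Laraki, Solan and Vieille (2005) show that three-player timing games in continuous time can lack approximate equilibria. To our knowledge, Theorem~\ref{thm-non} is the first nonexistence result for the English auction with one-dimensional affiliated signals and monotone values.

Section~\ref{sec-model} describes the model. Section~\ref{sec-results} states the results, Section~\ref{sec-app} gives applications, and Section~\ref{sec-con} concludes. The proofs are in Appendix A.

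\section{English Auctions}\label{sec-model}

One object is for sale. The environment is as follows.
\begin{itemize}
\item The set of bidders is $I=\{1,\dots,n\}$, with $n\ge2$. Bidder $i$ observes a signal $t_i\in[0,1]$.
\item The joint density $f$ is continuous, strictly positive and affiliated: $f(t\vee t')f(t\wedge t')\ge f(t)f(t')$ for all $t,t'$.
\item Bidder $i$ receives $u_i(t,p)$ if she buys at price $p$, and $0$ if she does not buy. For each $p$, the function $u_i(\cdot,p)$ is continuous, nondecreasing, and strictly increasing in $t_i$. She is \emph{risk neutral} if $u_i(t,p)=v_i(t)-p$.
\end{itemize}
Departures are public and irreversible. At a history $h$, the set of active bidders is $A(h)$ and the current price is $p(h)$. We consider two formats.
\begin{itemize}
\item A \emph{finite clock} has $T$ rounds. A history lists who left in each completed round, and $p(h)$ is an arbitrary function of the history. In each round, the active bidders simultaneously stay or leave. If exactly one stays, she buys at $p(h)$. If two or more stay, the next round begins; after round $T$ there is no sale. If all leave, bidder $i\in A(h)$ buys at $p(h)$ with probability $\theta_i(h)<1$.

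\item The \emph{continuous clock} is the format of Milgrom and Weber (1982) and Krishna (2003). A history $h=(p_1,S_1;\dots;p_k,S_k)$ records the prices $p_1\le\dots\le p_k$ at which the groups $S_1,\dots,S_k$ left. Here $p(h)=p_k$ and $p(\varnothing)=0$. Each active bidder privately chooses an \emph{exit price} $b_i\ge p(h)$. The clock rises to the lowest exit price, and all who chose it leave. If one bidder remains, she buys at that price. If two or more remain, they choose new exit prices. If none remains, a tie-breaking rule applies.
\end{itemize}

The seller \emph{withholds} if the object is unsold whenever all active bidders leave together. A tie-breaking rule for the continuous clock \emph{always sells} if one of those bidders buys at the price at which they left. The buyer may be chosen by any measurable lottery, which may depend on the history and even on the signals.

\section{Main Results}\label{sec-results}

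\subsection{English auctions with a finite clock}

Let $\cH_i$ be the finite set of histories at which bidder $i$ moves. A \emph{plan} prescribes staying or leaving at each $h\in\cH_i$. A strategy gives the probability $x_i(h,t_i)$ of leaving. It is \emph{completely mixed} if this probability always lies in $(0,1)$. A pure strategy is \emph{monotone} if at each $h$ there is a cutoff such that lower types leave and higher types stay.

\begin{defn}\label{def-perfect}
A Bayesian Nash equilibrium $s$ in pure strategies is perfect if there are completely mixed profiles $x^k$ such that, for each $i$ and almost every $t_i$:
\begin{enumerate}
\item $x_i^k(h,t_i)\to s_i(h,t_i)$ for every $h\in\cH_i$;
\item for all large $k$, the plan $s_i(\cdot,t_i)$ is optimal against $x^k_{-i}$ starting from every $h\in\cH_i$.
\end{enumerate}
It is admissible if, for each $i$ and almost every $t_i$, no lottery over plans weakly dominates $s_i(\cdot,t_i)$.
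\end{defn}

Optimality from the initial history gives the notion of He, Sun and Xu (2025), with plans as actions. Optimality from every history adds sequential rationality, as in the quasi-perfect equilibrium of van Damme (1984).

\begin{thm}\label{thm-finite}
Suppose that the seller withholds, or that signals are independent. Then every finite clock has a perfect monotone equilibrium, and this equilibrium is admissible.
\end{thm}

\begin{rmk}\normalfont
The form of the trembles matters. The proof compares the event that a rival leaves at $h$ with the event that she stays at $h$ and leaves at the next history $h'$. It needs the likelihood ratio
\[
\frac{(1-x_j(h,t_j))\,x_j(h',t_j)}{x_j(h,t_j)}
\]
to be nondecreasing in $t_j$. Suppose that she has cutoffs $c<c'$ and errs with a small constant probability $\eta$. As $t_j$ rises, the ratio takes the values $\eta$, $(1-\eta)^2/\eta$ and $1-\eta$, so it is not monotone. With logistic trembles it is increasing, whatever the cutoffs are.
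\end{rmk}

\subsection{English auctions with a continuous clock}

In this subsection bidders are risk neutral. To allow mixing, let $z_i=(t_i,\omega_i)$, where $\omega_i$ is a private, independent uniform random variable. A strategy is a measurable function $b_i(z_i,h)\ge p(h)$. A profile is an \emph{$\varepsilon$-equilibrium} if no bidder can raise her ex ante payoff by more than $\varepsilon$.

\subsubsection{Cautious strategies}

A \emph{belief system} assigns a distribution $\mu_j^h$ on $[0,1]$ to each bidder $j$ who has left at $h$. It is \emph{consistent} with a profile if two conditions hold.
\begin{itemize}
\item The distribution $\mu_j^h$ does not change after $j$ has left.
\item At the history at which $j$ leaves, it is a version of the conditional distribution of $t_j$ given that history. This is computed from the profile as if signals were independent and uniform.
\end{itemize}
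Thus $\mu_j^h$ records the likelihood of $j$'s behavior, and posteriors are obtained by multiplying it by $f$. Nothing else is required off the equilibrium path. Let $E=I\setminus A(h)$ and $\mu_E^h=\otimes_{j\in E}\mu_j^h$. If her active rivals had signals $y$, bidder $i$'s expected value would be
\begin{equation}\label{eq-value}
v_i(t_i,y\mid h)=\frac{\int v_i(t_i,y,t_E)f(t_i,y,t_E)\,\mathrm d\mu_E^h}{\int f(t_i,y,t_E)\,\mathrm d\mu_E^h}.
\end{equation}
By affiliation, it lies between $v_i^-(t_i,h)=v_i(t_i,\mathbf 0\mid h)$ and $v_i^+(t_i,h)=v_i(t_i,\mathbf 1\mid h)$.

\begin{defn}\label{def-cautious}
Let $\delta\ge0$. A profile is $\delta$-cautious if there is a consistent belief system such that, for each $i$, almost every $z_i$, and every $h$ at which $i$ is active,
\[
v_i^-(t_i,h)-\delta\ \le\ b_i(z_i,h)\ \le\ \max\{p(h),\,v_i^+(t_i,h)+\delta\}.
\]
It is cautious if it is $0$-cautious.
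\end{defn}

Caution is a minimal form of admissibility in continuation games. Whatever her active rivals do, a bidder who leaves below $v_i^-$ gives up only profitable purchases, and one who stays above $v_i^+$ adds only unprofitable ones. With private values, caution says that a bidder leaves at her value.

Caution is also implied by perfection on any price grid. Define the \emph{$\delta$-clock} as the following finite clock. The price starts at $0$. It is repeated after a round in which someone leaves, and it rises by $\delta$ after a round in which nobody does. The number $T$ is so large that the price in round $T$ always exceeds $\max_{i,t}v_i(t)$.

\begin{prop}\label{prop-caution}
Every perfect equilibrium of the $\delta$-clock has a consistent belief system such that, for each $i$, almost every $t_i$ and every $h\in\cH_i$, the bidder leaves if $p(h)>v_i^+(t_i,h)$ and stays if $p(h)<v_i^-(t_i,h)-\delta$.
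\end{prop}

\subsubsection{Nonexistence and its repair}

\begin{exam}\label{exam}\normalfont
There are four bidders with independent uniform signals. Put $a=10^4$, $K=10^6$, $\varepsilon=10^{-13}$, and $\rho(x)=\min\{1,\max\{0,x\}\}$. Let
\[
\alpha(x)=\rho\Big(\frac{x-0.1}{\varepsilon}\Big),\qquad \beta(x)=\rho\Big(\frac{x-0.11}{\varepsilon}\Big).
\]
Bidder 4 has the private value $v_4=10+100t_4$. Bidders $1,2,3$ sit in a circle, and their indices are read modulo 3. For $i=1,2,3$,
\[
v_i(t)=4+t_i+a\,\alpha(t_i)\beta(t_{i+1})+\beta(t_i)\big(200+2a\,\alpha(t_{i+1})\big)+K^i\rho(20t_4-5i).
\]
All values are positive, continuous, nondecreasing, and strictly increasing in the own signal. Call a signal of bidder $1$, $2$ or $3$ low, middle or high if it lies in
\[
L=[0,0.1],\qquad M=[0.1+\varepsilon,0.11],\qquad H=[0.11+\varepsilon,1],
\]
respectively. When $t_4\le\frac14$, the quantity $v_i-4-t_i$ is given by the following table.
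\begin{center}
\begin{tabular}{c|ccc}
 & $t_{i+1}\in L$ & $t_{i+1}\in M$ & $t_{i+1}\in H$\\ \hline
$t_i\in L$ & $0$ & $0$ & $0$\\
$t_i\in M$ & $0$ & $0$ & $a$\\
$t_i\in H$ & $200$ & $200+2a$ & $200+3a$
\end{tabular}
\end{center}

For each $i\le3$, some range of $t_4$ makes bidder $i$ by far the strongest bidder. All three therefore wait for bidder 4. Suppose that bidder 4 leaves at a low price $r$, which reveals $t_4\le\frac14$. Low bidders then leave at once.

A middle bidder $i$ wants the object only if $i+1$ is high. She can outlast a high bidder $i+1$ only if $i+2$ is revealed to be low. So she stays at price $r$ to see whether $i+2$ leaves.

If nobody leaves at $r$, a middle bidder has nothing more to gain. She can secure a payoff close to zero by leaving soon enough after $r$. But when all three signals are middle, one of the three must buy at a loss. They cannot all obtain what each can secure.
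\end{exam}

\begin{thm}\label{thm-non}
For every $n\ge4$, there are an environment with $n$ risk-neutral bidders and independent uniform signals, and a number $\varepsilon_0>0$, with the following property. Under any tie-breaking rule that always sells, the continuous clock has no $1$-cautious $\varepsilon_0$-equilibrium. In particular, it has no cautious equilibrium, in pure or mixed strategies.
\end{thm}

By Theorem~\ref{thm-finite}, the same environment has a perfect monotone equilibrium on every $\delta$-clock with a uniform lottery at ties. Thus the passage from fine grids to a continuum of prices, which succeeds for first-price auctions, is impossible for the English auction. The obstruction disappears if leaving is always safe.

\begin{thm}\label{thm-withhold}
Suppose that the seller withholds. For every environment with risk-neutral bidders and every $\delta>0$, the continuous clock has an exact equilibrium in pure strategies that is $\delta$-cautious and whose exit prices are nondecreasing in the signal at every history.
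\end{thm}

\begin{rmk}\normalfont
Some refinement is needed in Theorem~\ref{thm-non}, because the trivial equilibrium described in the introduction always exists. Caution uses what a bidder has learned. The theorem says nothing about strategies that are undominated only from the viewpoint of the start of the auction.
\end{rmk}

\section{Applications to Auctions and Price Competition}\label{sec-app}

Theorem~\ref{thm-finite} does not restrict the price schedule or the way in which payoffs depend on the price. The following corollaries are therefore immediate.

\paragraph{Risk aversion, reserve prices and bidding credits.}
Let $u_i(t,p)=U_i(v_i(t)-\kappa_ip)$. Here $U_i$ is continuous and strictly increasing with $U_i(0)=0$, and $\kappa_i\in(0,1]$ reflects a bidding credit. The first price is the reserve price. Under withholding, leaving in the first round amounts to not entering.

\begin{coro}
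With affiliated signals and withholding, this auction has an admissible perfect monotone equilibrium for any finite schedule of increments.
\end{coro}

\paragraph{The wallet game.}
Let $v_i(t)=\sum_jt_j$, with independent signals. Gon\c{c}alves and Ray (2017, 2024) show that the textbook strategy is not an equilibrium once bid levels are discrete. They construct cutoff equilibria for two bidders with two or three levels.

\begin{coro}
With any number of bidders, any finite clock and a uniform lottery at ties, the wallet game has an admissible perfect monotone equilibrium.
\end{coro}

\paragraph{Open price competition.}
Firms compete for a market as the price falls through finitely many levels, and the last firm to remain serves the demand $D(p)>0$. Firm $i$'s unit cost $c_i(t)$ is continuous, nonincreasing, and strictly decreasing in $t_i$. Its payoff is $u_i(t,p)=(p-c_i(t))D(p)$.

\begin{coro}
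If signals are affiliated and no contract is awarded when all remaining firms leave together, there is an admissible perfect equilibrium in which firms with better signals stay longer.
\end{coro}

\section{Conclusion}\label{sec-con}

Once symmetry and crossing conditions are dropped, the textbook English auction can have no equilibrium in which bidders avoid dominated exit prices. The failure requires both a continuous clock and a commitment to sell. A positive increment restores existence when signals are independent. Withholding at ties restores it under affiliation, with caution holding up to an arbitrarily small error on the continuous clock.

We have not settled whether three bidders suffice in Theorem~\ref{thm-non}, whether $\delta=0$ can be reached in Theorem~\ref{thm-withhold}, or whether Theorem~\ref{thm-finite} holds when affiliation is combined with lotteries at ties.

\appendix
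\section*{Appendix A}
\setcounter{section}{1}

\subsection{Proof of Theorem~\ref{thm-finite}}\label{app-finite}

We use the following property of affiliation.

\begin{lem}\label{lem}
Let $g(t)=f(t)\prod_jw_j(t_j)$, where each $w_j$ is positive, bounded and measurable. Let $\varphi$ be continuous and nondecreasing, and split the coordinates as $t=(x,y)$. Then
\[
x\mapsto\frac{\int\varphi(x,y)g(x,y)\,\mathrm dy}{\int g(x,y)\,\mathrm dy}
\]
is nondecreasing. It is strictly increasing if $x=t_i$ and $\varphi$ is strictly increasing in $t_i$.
\end{lem}

\begin{proof}
The factors $w_j$ cancel in the affiliation inequality, so $g$ is affiliated. The first statement is then Theorem 5 of Milgrom and Weber (1982); see also Karlin and Rinott (1980). For the second, let $x'>x$ and apply the first statement to the function $\varphi(x',\cdot)$ of $y$. This gives
\[
\bE_g[\varphi(x',y)\mid x']\ge\bE_g[\varphi(x',y)\mid x]>\bE_g[\varphi(x,y)\mid x].\qedhere
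\]
\end{proof}

The proof has four steps. Step 1 writes down a bidder's stopping problem. Step 2 shows that best replies to logistic strategies are cutoff rules. Step 3 finds a fixed point, and Step 4 lets the trembles vanish.

\medskip\noindent\textbf{Step 1.}
Fix a bidder $i$ and a completely mixed profile $x_{-i}$. Let $w_j(h,t_j)>0$ be the product of the probabilities of bidder $j$'s past actions along $h$. For $h\in\cH_i$, the probability that the rivals play according to $h$ and then all leave is
\[
q(h,t_{-i})=\prod_{j\ne i}w_j(h,t_j)\prod_{j\in A(h)\setminus\{i\}}x_j(h,t_j).
\]
Suppressing $t_i$, define
\[
m(h)=\int q(h,t_{-i})f(t)\,\mathrm dt_{-i}>0,\qquad W(h)=\int u_i(t,p(h))\,q(h,t_{-i})f(t)\,\mathrm dt_{-i}.
\]
Let $\mathcal S(h)\subseteq\cH_i$ be the set of histories one round after $h$ at which $i$ moves again. It is empty in round $T$. Define, by backward induction,
\begin{equation}\label{eq-rec}
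G(h)=(1-\theta_i(h))W(h)+\sum_{h'\in\mathcal S(h)}V(h'),\qquad V(h)=\theta_i(h)W(h)+\max\{0,G(h)\}.
\end{equation}
These are conditional payoffs at $h$ multiplied by the positive number $\int\prod_{j\ne i}w_j(h,t_j)f(t)\,\mathrm dt_{-i}$. Leaving yields $\theta_i(h)W(h)$, the gain from staying and continuing optimally is $G(h)$, and the optimal payoff is $V(h)$. Hence a plan that stays where $G>0$ and leaves where $G<0$ is optimal from every history.

\medskip\noindent\textbf{Step 2.}
Fix $k\ge1$ and a vector $c$ of cutoffs $c_j(h)\in[0,1]$, one for each $j\in I$ and $h\in\cH_j$. Let the rivals play
\begin{equation}\label{eq-logit}
x_j(h,t_j)=\frac1{1+e^{k(t_j-c_j(h))}}.
\end{equation}
We claim that, for every $h\in\cH_i$, the ratio $G(h)/m(h)$ is strictly increasing in $t_i$ and the ratio $V(h)/m(h)$ is nondecreasing in $t_i$.

Since $q(h,\cdot)$ is a product of positive functions of single coordinates, Lemma~\ref{lem} shows that $W(h)/m(h)$ is strictly increasing. Next let $h'\in\mathcal S(h)$. A rival who leaves at or before $h$ contributes the same factor to $q(h',\cdot)$ as to $q(h,\cdot)$. Therefore
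\[
\frac{q(h',t_{-i})}{q(h,t_{-i})}=\prod_{j\in A(h')\setminus\{i\}}\frac{(1-x_j(h,t_j))\,x_j(h',t_j)}{x_j(h,t_j)}
=\prod_{j\in A(h')\setminus\{i\}}\frac1{e^{-k(t_j-c_j(h))}+e^{k(c_j(h)-c_j(h'))}}.
\]
This is nondecreasing in $t_{-i}$. Its conditional expectation given $t_i$, under the density proportional to $q(h,\cdot)f$, is $m(h')/m(h)$. By Lemma~\ref{lem}, the ratio $m(h')/m(h)$ is nondecreasing in $t_i$.

We prove the claim by backward induction, using
\[
\frac{G(h)}{m(h)}=(1-\theta_i(h))\frac{W(h)}{m(h)}+\sum_{h'\in\mathcal S(h)}\frac{V(h')}{m(h')}\cdot\frac{m(h')}{m(h)}.
\]
The first term is strictly increasing. If the seller withholds, then $V(h')\ge0$, so each summand is a product of nonnegative nondecreasing functions. If signals are independent, then $m(h')/m(h)$ is a positive constant, so each summand is again nondecreasing. Thus $G(h)/m(h)$ is strictly increasing. By \eqref{eq-rec}, $V(h)/m(h)$ is nondecreasing.

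\medskip\noindent\textbf{Step 3.}
The ratio $G(h)/m(h)$ is jointly continuous in $(c,t_i)$ and strictly increasing in $t_i$. So its absolute value has a unique minimizer $\Phi_{i,h}(c)\in[0,1]$, which is continuous in $c$ by the maximum theorem. We have $G(h)<0$ for $t_i<\Phi_{i,h}(c)$ and $G(h)>0$ for $t_i>\Phi_{i,h}(c)$. By Brouwer's theorem, $\Phi=(\Phi_{i,h})$ has a fixed point $c^k$. Let $x^k$ be the profile \eqref{eq-logit} with $c=c^k$. The pure cutoff rule $c_i^k$ is optimal against $x^k_{-i}$ from every history.

\medskip\noindent\textbf{Step 4.}
Pass to a subsequence along which $c^k\to c^*$, and let $s$ be the monotone profile with cutoffs $c^*$. Fix $t_i$ outside the finite set $\{c_i^*(h):h\in\cH_i\}$. For large $k$ and every $h$, the signal $t_i$ lies on the same side of $c_i^k(h)$ as of $c_i^*(h)$, at a distance bounded away from zero. Both conditions of Definition~\ref{def-perfect} follow. By dominated convergence, the payoff of each plan against $x^k_{-i}$ converges to its payoff against $s_{-i}$. Hence $s$ is a Bayesian Nash equilibrium.

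For admissibility, fix $k$ such that $s_i(\cdot,t_i)$ is optimal against $x^k_{-i}$. Viewed as a lottery over plans, $x^k_j$ gives each plan probability at least some $\eta>0$, uniformly in $j$ and $t_j$. So for any profile $y_{-i}$ we can write $x_j^k=\eta y_j+(1-\eta)y_j'$, where $y_j'$ is another type-dependent lottery over plans. Suppose that a lottery weakly dominates $s_i(\cdot,t_i)$ and is strictly better against $y_{-i}$. Expanding the product of these mixtures shows that it is strictly better against $x^k_{-i}$, a contradiction. \qed

\subsection{Proofs of Proposition~\ref{prop-caution} and Theorem~\ref{thm-withhold}}

\begin{proof}[Proof of Proposition~\ref{prop-caution}]
Let $x^k$ be as in Definition~\ref{def-perfect}, and use the notation of Step 1 above for $x^k$. For each $j$ who has left at $h$, let $\mu_j^{h,k}$ have density proportional to $w_j^k(h,\cdot)$. Along a subsequence, these finitely many measures converge weakly to limits $\mu_j^h$. The limits do not change after $j$ leaves. By bounded convergence, they satisfy Bayes' rule at every history reached with positive probability. So they are consistent.

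Let $v_i^k(t_i,y\mid h)$ be \eqref{eq-value} computed from $\mu^{h,k}$. By Lemma~\ref{lem}, it lies between its values at $y=\mathbf0$ and $y=\mathbf1$. These converge to $v_i^-(t_i,h)$ and $v_i^+(t_i,h)$, because $v_i$ and $f$ are continuous and $f>0$. Let $h'\in\cH_i$ equal or follow $h$. The factors of $q(h',\cdot)$ that belong to bidders outside $A(h)$ are those of $q(h,\cdot)$. Hence $W(h')$ is an integral over $y$ of $v_i^k(t_i,y\mid h)-p(h')$ against a positive weight.

Suppose that $p(h)>v_i^+(t_i,h)$. For large $k$, all these $W(h')$ are negative. By \eqref{eq-rec}, all $V(h')\le0$ and $G(h)<0$, so the bidder leaves.

Suppose that $p(h)+\delta<v_i^-(t_i,h)$. For large $k$, we have $W(h)>0$, and $V(h')\ge\theta_i(h')W(h')\ge0$ for every $h'\in\mathcal S(h)$. Thus $G(h)>0$, and the bidder stays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-withhold}]
Take a perfect monotone equilibrium $s$ of the $\delta$-clock, with the beliefs of Proposition~\ref{prop-caution}. Almost all types leave in round $T$, and we may assume that all do.

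Call a history of the continuous clock a \emph{grid history} if it is empty, or if it is the record of a nonterminal $\delta$-clock history whose last round contained a departure. That $\delta$-clock history is unique. At a grid history, use its beliefs, and let $b_i$ be the price of the first round in which $s_i$ would leave if nobody else left meanwhile. At any other history, keep the beliefs already formed, assign the uniform distribution to the other departed bidders, and let $b_i=\max\{p(h),v_i^+(t_i,h)\}$.

Exit prices are nondecreasing in $t_i$. At grid histories this holds because $s$ is monotone. Elsewhere it follows from Lemma~\ref{lem}, whose first statement extends to arbitrary product measures by weak approximation. The bounds $v_i^\pm$ do not change while nobody leaves, so Proposition~\ref{prop-caution} shows that the profile is $\delta$-cautious. It generates the same play as $s$, so the beliefs are consistent.

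Consider a deviation by bidder $i$. While she is active, her rivals leave only at multiples of $\delta$. Rounding her exit prices up to multiples of $\delta$ does not change her payoff, because leaving yields zero under withholding. The rounded strategy can be played on the $\delta$-clock, where it is not profitable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-non}}

Consider Example~\ref{exam}, and suppose that $b$ is a $1$-cautious $\varepsilon$-equilibrium under a tie-breaking rule that always sells. Step 1 shows that bidders $1,2,3$ wait for bidder 4. Step 2 shows that middle bidders do not leave immediately after her. Step 3 shows that, if nobody leaves then, middle bidders almost never beat high bidders. Step 4 derives a contradiction, and Step 5 treats $n>4$.

Throughout, $i$ and $j$ range over $\{1,2,3\}$, and null sets are ignored. To ``leave at once'' means to choose the current price. Note that $\bP(t_i\in H)\ge0.88$.

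Write $r=b_4(z_4,\varnothing)$ and $h_r=(r,\{4\})$. Caution has the following consequences.
\begin{itemize}
\item[(a)] $|r-10-100t_4|\le1$, so $9\le r\le111$.
\item[(b)] A high bidder's exit price exceeds $200$ at every history.
\end{itemize}
By (b), the history $h_r$ occurs whenever all three bidders are high. This event has positive probability and is independent of $z_4$. By consistency and (a), for almost every $r$ the belief about $t_4$ at $h_r$ is concentrated on $\{|r-10-100t_4|\le1\}$. It remains so at all later histories, on or off the equilibrium path. Two more facts follow.
\begin{itemize}
\item[(c)] We have $\bP(r\le34)\ge0.23$. If $r\le34$, then $t_4\le\frac14$, and this is believed from $h_r$ on. At those histories a low bidder leaves at once, and a middle bidder's exit price is at most $\max\{p(h),a+6\}$.
\item[(d)] Let $R_i=[16+25i,\,34+25i]$. We have $\bP(r\in R_i)\ge0.16$. If $r\in R_i$, then $t_4\in[\frac i4+0.05,\frac{i+1}4]$, and this is believed from $h_r$ on. Then $v_i\ge K^i$, while the other two bidders leave at prices at most $4a+K^{i-1}+1<K^i/2$.
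\end{itemize}

\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq-1}
\bP\big(b_i(z_i,\varnothing)\le34\big)\le\varepsilon.
\end{equation}
Whenever $\hat b=b_i(z_i,\varnothing)\le34$, let bidder $i$ choose $112$ instead, and continue as follows.
\begin{itemize}
\item If the first departure occurs at a price below $\hat b$, she resumes her equilibrium strategy.
\item If the first departure produces $h_r$ with $r\in R_i$, she chooses $K^i/2$ from then on.
\item In every other case, she leaves at once.
\end{itemize}
In the first case, the outcome is unchanged. In the other cases, her equilibrium payoff is zero unless all four bidders leave at $\hat b$. Then $t_4\le\frac14$, and her payoff is at most $4a$. Her new payoff is at least $-111$, by (a) and (d).

With probability at least $0.88^2\times0.16>0.12$, the other two bidders are high and $r\in R_i$. By (d), she then wins and earns at least $K/2$. Conditional on $z_i$, she therefore gains at least $0.06K-4a-111>1$. This proves \eqref{eq-1}.

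\medskip\noindent\textbf{Step 2.} For $r\le34$, let
\[
Z_j(r)=\{z_j:\ b_j(z_j,\varnothing)>r,\ b_j(z_j,h_r)=r\}
\]
be the set of types of $j$ that leave immediately after bidder 4. We show that
\begin{equation}\label{eq-2}
\bP\big(r\le34,\ t_i\in M,\ z_i\in Z_i(r)\big)\le\varepsilon.
\end{equation}

Put $j=i+2$ and $h'_r=(r,\{4\};r,\{j\})$. By (b), the set $Z_j(r)$ contains no high type. By (c), it contains every low type with $b_j(z_j,\varnothing)>34$. By \eqref{eq-1}, those low types have probability at least $0.1-\varepsilon$.

Given $r$, the event that $h_r'$ occurs is a product of conditions on $z_1$, $z_2$ and $z_3$. It has positive probability by (b). So for almost every $r\le34$, the belief about $t_j$ at $h_r'$ is its distribution conditional on $Z_j(r)$. This belief gives the complement of $L$ probability at most
\[
\frac{0.01+\varepsilon}{0.1-\varepsilon}\le\frac19 .
\]
When $t_4\le\frac14$, the value of bidder $i+1$ is at most $205+3a\,\mathbf 1\{t_j\notin L\}$. Her exit price at $h'_r$ is therefore at most $206+a/3<a/2$.

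On the event in \eqref{eq-2}, let bidder $i$ choose $r+1$ at $h_r$. She chooses $a/2$ at $h_r'$, and leaves at once after any other departure. We compare payoffs on the event that $h_r$ occurs, with probabilities conditional on $(z_i,z_4)$.
\begin{itemize}
\item Her equilibrium payoff is zero unless both rivals also leave at $r$. Then neither is high, which has probability at most $0.12^2=0.0144$, and her payoff is at most $a$.
\item If $z_j\in Z_j(r)$ and $t_{i+1}\in H$, then $h_r'$ occurs and she earns at least $a/2$. This has probability at least $0.099\times0.88>0.087$.
\item If $h_r'$ occurs and $t_{i+1}\notin H$, she loses at most $a/2$. This has probability at most $0.0144$.
\item In every other case she loses at most $35$.
\end{itemize}
Her conditional gain is at least $0.087\cdot\frac a2-0.0144\cdot\frac{3a}2-35=184>1$. This proves \eqref{eq-2}.

\medskip\noindent\textbf{Step 3.} Let $N$ be the event that $r\le34$, the history $h_r$ occurs, and nobody leaves immediately afterwards:
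\[
N=\{r\le34,\ \ b_i(z_i,\varnothing)>r\text{ and }b_i(z_i,h_r)>r\text{ for }i=1,2,3\}.
\]
By (c), no bidder is low on $N$. Let $X$ be the event that some $t_i$ lies outside $L\cup M\cup H$, so that $\bP(X)\le6\varepsilon$. Let $F$ be the part of $N\setminus X$ on which the buyer is a middle bidder and at least one of the three bidders is high. We show that
\begin{equation}\label{eq-3}
\bP(F)\le13\varepsilon.
\end{equation}

Let a high bidder $i$ modify her strategy at $h_r$ for $r\le34$, and at those later histories whose second departure occurs at a price above $r$. The first time that her equilibrium strategy would have her leave at a price below $2a$, she stays instead, and from then on she chooses $2a$. Formally, she raises her exit price to at least $2a$, and follows this rule until the clock reaches an original exit price below $2a$. By (b), the modification affects the outcome only on $N$.

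If $t_{i+1}\in M\cup H$, her value exceeds $2a+200$. The modification only adds purchases at prices at most $2a$, or turns a tie into an outright win at the same price. So it cannot hurt her. The only other possibility on $N$ is that $t_{i+1}\notin L\cup M\cup H$. This has probability at most $2\varepsilon$, and the modification then costs her at most $2a$.

On $F$, the auction ends at a price at most $a+6$, by (c). Consider a high bidder who is last, or jointly last, among the high bidders to leave. She does not buy in equilibrium. If she alone deviates, every rival still active after her original departure is a middle bidder. By (c), all of them leave by price $a+6$. She therefore wins and gains at least $a$.

Adding the gains from the three deviations gives $a\,\bP(F)-12a\varepsilon\le3\varepsilon$. This proves \eqref{eq-3}.

\medskip\noindent\textbf{Step 4.} Let $\pi_i$ be bidder $i$'s realized equilibrium payoff, and fix $\xi\in(0,1)$. Whenever $t_i\in M$, $r\le34$ and $b_i(z_i,h_r)>r$, let her choose $r+\xi$ at $h_r$. If a rival leaves at $r$, she resumes her equilibrium strategy. If a rival leaves at a higher price, she leaves at once.

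This affects the outcome only on $N\cap\{t_i\in M\}$. There her new payoff is bounded, and it is zero unless some rival's exit price at $h_r$ lies in $(r,r+\xi]$. The probability of that event tends to zero as $\xi\downarrow0$. Hence $\bE[\pi_i\mathbf 1_{N\cap\{t_i\in M\}}]\ge-\varepsilon$. Setting $Y=\mathbf 1_N\sum_{i=1}^3\pi_i\mathbf 1\{t_i\in M\}$, we obtain
\begin{equation}\label{eq-4}
\bE[Y]\ge-3\varepsilon.
\end{equation}

Now let $B$ be the part of $N$ on which all three bidders are middle. By (c), \eqref{eq-1} and \eqref{eq-2},
\[
\bP(B)\ge0.23\,(0.01-\varepsilon)^3-6\varepsilon>2\times10^{-7}.
\]
On $B$, the object is sold to one of the three bidders. Her value is at most $5$ and the price is at least $9$, so $Y\le-4$. On $F\cup X$, we have $Y\le2a$. Everywhere else $Y=0$, because either $N$ fails or the buyer is not a middle bidder. By \eqref{eq-3},
\[
\bE[Y]\le-8\times10^{-7}+2a\cdot19\varepsilon<-7\times10^{-7}.
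\]
This contradicts \eqref{eq-4}, and proves the theorem for $n=4$.

\medskip\noindent\textbf{Step 5.} For $n>4$, add bidders $l=5,\dots,n$ with private values $v_l=t_l$. In a $1$-cautious profile they leave by price $2$, while bidders $1,\dots,4$ stay at least until price $3$. So the added bidders leave first, and they produce a history $h_0$ that is independent of $z_1,\dots,z_4$.

Steps 1--4 apply conditionally on almost every $h_0$, with $h_0$ in place of $\varnothing$. They show that one of countably many explicit deviations, taking $\xi$ rational, gives one of bidders $1,2,3$ a conditional gain greater than $\varepsilon$. Let each bidder use the first such deviation of hers after those $h_0$ for which she has one. Then some bidder gains more than $\varepsilon/3$ ex ante. The theorem follows with $\varepsilon_0=\varepsilon/3$. \qed

\end{document}
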